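\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sets}{\mathcal{S}\mathrm{ets}}
\newcommand{\ssets}{\mathrm{s}\mathcal{S}\mathrm{ets}}
\newcommand{\Alg}{\mathcal{A}\mathrm{lg}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\str}{\mathbf}

\begin{document}
\title[A short proof of the Morita theorem for theories and operads]{A short proof of the Morita theorem for simplicial algebraic theories and operads}
\author{Claude}
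\date{Autonomous unpublished manuscript}

\begin{abstract}
Caviglia and Guti\'errez proved that a morphism of simplicial multi-sorted algebraic theories, or of $\Sigma$-cofibrant simplicial coloured operads, induces a Quillen equivalence on algebras exactly when it is a Morita weak equivalence. We give a short proof which uses neither rigidification nor any description of the cofibrant algebras.
\end{abstract}

\maketitle

\section{Introduction}

Restriction and left Kan extension along a functor $f\colon\mathcal{C}\to\mathcal{D}$ of small categories form an adjunction
\[
f_!:\sets^{\mathcal{C}}\rightleftarrows\sets^{\mathcal{D}}:f^*.
\]
It is an equivalence precisely when $f$ is fully faithful and each object of $\mathcal{D}$ is a retract of one in the image of $f$; see \cite{BD86}. Such functors are the \emph{Morita equivalences}. The homotopical form of this fact is \cite[Theorem 2.1]{DK87}.

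\begin{theo}[Dwyer--Kan]\label{thm:DK}
A functor $f\colon\mathcal{C}\to\mathcal{D}$ of small simplicial categories induces a Quillen equivalence between the projective model structures on $\ssets^{\mathcal{C}}$ and $\ssets^{\mathcal{D}}$ if and only if it is a weak equivalence on all mapping spaces and each object of $\pi_0\mathcal{D}$ is a retract of one in the image of $f$.
\end{theo}

These two conditions define the \emph{Morita weak equivalences}. They also make sense for algebraic theories and for coloured operads (Definitions~\ref{def:at} and~\ref{def:op}), and Caviglia and Guti\'errez established the following three results \cite[Theorems 1.3--1.5]{CG18}.

\begin{theo}\label{thm:sets}
A morphism of multi-sorted algebraic theories or of coloured operads in $\sets$ induces an equivalence between the categories of algebras if and only if it is a Morita equivalence.
\end{theo}

\begin{theo}\label{thm:at}
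A morphism of simplicial multi-sorted algebraic theories induces a Quillen equivalence between the projective model categories of simplicial algebras if and only if it is a Morita weak equivalence.
\end{theo}

\begin{theo}\label{thm:op}
A morphism of $\Sigma$-cofibrant simplicial coloured operads induces a Quillen equivalence between the projective model categories of simplicial algebras if and only if it is a Morita weak equivalence.
\end{theo}

Their proof of Theorem~\ref{thm:at} starts from Theorem~\ref{thm:DK} and passes to Bousfield localizations of the diagram categories. It shows by explicit simplicial homotopies that homotopy left Kan extension preserves homotopy algebras, and returns to strict algebras through the rigidification theorem of Badzioch and Bergner \cite{Bad02,Ber06}. Theorem~\ref{thm:op} is then obtained by converting operads into theories.

The purpose of this paper is to give a direct proof. The main difficulty is to show that the unit $X\to f^*f_!X$ is a weak equivalence for all cofibrant algebras once it is so for the finitely generated free ones. Filtered colimits and diagonals carry this property to the diagonal of the bar resolution of any algebra~$X$. We then factor the map from this diagonal to $X$ as a trivial cofibration followed by a trivial fibration. The property passes along the first map because $f_!$ is left Quillen. If $X$ is cofibrant, it passes along the second because that map has a section. So we never need to know whether the bar resolution is cofibrant, or what happens to an algebra when a cell is attached.

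Apart from the existence of the model structures in the statements, only textbook facts are used, and they are listed in Sections~\ref{sec:alg} and~\ref{sec:ho}. Theorem~\ref{thm:DK} is not among them. It is recovered as the case of Theorem~\ref{thm:op} in which all operations are unary.

Several related results should be mentioned. Invariance under weak equivalences with a fixed set of sorts is due to Rezk \cite[\S 8]{Re02}, who works with $s$-free maps and bimodules over theories. Arguing degree by degree and taking diagonals is a method we borrow from that paper. The operadic counterpart is \cite[Theorem 4.1]{BM07}, and a version of the sufficiency in Theorem~\ref{thm:at} is \cite[Lemma 8.1]{CS15}. Chu and Haugseng \cite{CH22} detect Morita equivalences on free algebras by $\infty$-categorical monadicity; to apply such an argument to strict algebras one needs a rectification theorem, as in \cite{PS18}. The bar resolution is a standard way of reducing to free algebras, usually together with cofibrancy conditions on the resolution; see \cite{JN14,BR19}. The simplification offered here is that, in simplicial sets, the usual retract argument can take the place of all this.

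\bigskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec:crit} treats theories and operads together and reduces the theorems to two conditions, one on free algebras and one on the functor~$f^*$. These are identified with the two halves of the definition of a Morita weak equivalence in Section~\ref{sec:at} for theories, and in Section~\ref{sec:op} for operads. The last two sections are independent of each other.

\section{Equivalences between categories of algebras}\label{sec:crit}

\subsection{Algebraic theories, operads and their algebras}\label{sec:alg}
Let $C$ be a set, whose elements are called \emph{sorts} or \emph{colours}. A \emph{$C$-sorted simplicial algebraic theory} is a simplicial category $\cS$ whose objects are the sequences $\str{c}=(c_1,\dots,c_k)$ in $C$, with $k\geq0$, and in which $\str{c}$ is the enriched product of $c_1,\dots,c_k$. Morphisms of theories are simplicial functors that preserve finite products and send sorts to sorts. Algebras are simplicial functors $\cS\to\ssets$ that preserve finite products. For a sort $d$ we also write $\cS(\str{c};d)$ for $\cS(\str{c},d)$.

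Operads are symmetric and coloured, with no restriction on nullary or unary operations. The simplicial sets of operations of a $C$-coloured simplicial operad $\cS$ are again written $\cS(\str{c};d)$.

In both settings an algebra amounts to a family of simplicial sets $UX=(X(c))_{c\in C}$ with action maps
\[
\cS(\str{c};d)\times X(c_1)\times\dots\times X(c_k)\longrightarrow X(d),\qquad
(p,y_1,\dots,y_k)\longmapsto p(y_1,\dots,y_k),
\]
subject to the usual equations. The category $\Alg(\cS)$ is cocomplete, its filtered colimits and reflexive coequalizers are computed colourwise, and $U\colon\Alg(\cS)\to\ssets^C$ has a left adjoint $F=F_{\cS}$; see \cite[\S 4]{Re02}. A map of algebras is a \emph{weak equivalence} if it is one at each colour.

For the rest of this section, $f\colon\cS\to\cT$ is a morphism of theories or a morphism of operads, and $C$ is the set of colours of $\cS$. There is an adjunction
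\[
f_!:\Alg(\cS)\rightleftarrows\Alg(\cT):f^*,\qquad (f^*Y)(c)=Y(fc),
\]
whose unit we denote by $\eta$. A \emph{coloured set} is a set $K$ with a function $K\to C$, regarded as a discrete object of $\ssets^C$. Everything will be reduced to the following two conditions:
\begin{itemize}
\item[(F)] The unit $\eta_{FK}$ is a weak equivalence for every finite coloured set $K$.
\item[(R)] The functor $f^*$ reflects weak equivalences.
\end{itemize}

When we work \emph{in $\sets$}, all theories, operads and algebras are taken to be discrete. Weak equivalences are then isomorphisms, and lying in the same path component means being equal. With this convention, Section~\ref{sec:reflect} and Sections~\ref{sec:at} and~\ref{sec:op} apply both in $\sets$ and in $\ssets$.

\begin{propo}\label{prop:critsets}
In $\sets$, the adjunction $(f_!,f^*)$ is an equivalence if and only if {\rm(F)} and {\rm(R)} hold.
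\end{propo}
\begin{proof}
Necessity is clear. Assume (F) and (R). The functor $f^*f_!$ preserves filtered colimits and reflexive coequalizers. Every free algebra is a filtered colimit of free algebras on finite coloured sets, and every algebra $X$ is the reflexive coequalizer of $FUFUX\rightrightarrows FUX$. Thus $\eta$ is invertible by (F). By a triangle identity $f^*$ sends the counit to an isomorphism, so the counit is invertible by (R).
\end{proof}

\subsection{The homotopy theory of simplicial algebras}\label{sec:ho}
In the simplicial case $\Alg(\cS)$ carries the \emph{projective model structure}, whose weak equivalences and fibrations are defined colourwise; see \cite[Theorem 7.1]{Re02} and \cite[Theorem 2.1]{BM07}. Both $U$ and $f^*$ preserve fibrations and all weak equivalences. Hence $F$ and $f_!$ are left Quillen functors, and free algebras are cofibrant.

We use the following standard facts.
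\begin{itemize}
\item[(a)] Weak equivalences of simplicial sets are closed under retracts, finite products and filtered colimits. A coproduct of maps is a weak equivalence if and only if each summand is one.
\item[(b)] If a map of bisimplicial sets is a weak equivalence for each fixed value of one of the two indices, then its diagonal is a weak equivalence \cite[IV.1.7]{GJ99}.
\item[(c)] If an augmented simplicial set has an extra degeneracy, then the augmentation is a weak equivalence onto its discrete target \cite[\S III.5]{GJ99}.
\item[(d)] For a group $G$, the projectively cofibrant $G$-simplicial sets are those with free action \cite[\S V.2]{GJ99}. The orbit functor $(-)/G$ is left Quillen, so it preserves weak equivalences between them.
\item[(e)] A Quillen pair whose right adjoint preserves all weak equivalences is a Quillen equivalence if and only if the right adjoint reflects weak equivalences and the unit is a weak equivalence at every cofibrant object. This is \cite[Corollary 1.3.16]{Ho99}, where our hypothesis on the right adjoint allows fibrant replacements to be omitted.
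\end{itemize}

Taking $n$-simplices turns $\cS$ into a theory or operad $\cS_n$ in $\sets$. An $\cS$-algebra $X$ is the same as a sequence of $\cS_n$-algebras $X_n$ together with maps of $\cS_n$-algebras $\alpha^*\colon X_n\to X_m$, functorial in $\alpha\colon[m]\to[n]$, where $\cS_n$ acts on $X_m$ through $\alpha^*\colon\cS_n\to\cS_m$. Consequently a simplicial object $Z\colon[k]\mapsto Z[k]$ of $\Alg(\cS)$ has a \emph{diagonal} $\cS$-algebra, given by $(\diag Z)_n=Z[n]_n$. Clearly $U$ and $f^*$ commute with diagonals. So do their left adjoints.

\begin{lemma}\label{lem:diag}
For every simplicial object $Z$ of $\Alg(\cS)$ there is an isomorphism $f_!\diag Z\cong\diag f_!Z$ which identifies $\eta_{\diag Z}$ with $\diag\eta_Z$. For every $K$ in $\ssets^C$, the algebra $FK$ is the diagonal of $[k]\mapsto F(K_k)$, where $K_k$ is the coloured set of $k$-simplices of $K$.
\end{lemma}
\begin{proof}
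We check that $f_!$ is computed degreewise. Given $X$, put $L_n=(f_n)_!X_n$ and let $u_n\colon X_n\to f_n^*L_n$ be the unit. For $\alpha\colon[m]\to[n]$, the universal property of $u_n$ gives a unique map of $\cT_n$-algebras $\alpha^*\colon L_n\to L_m$ such that
\begin{equation}\label{eq:operators}
\alpha^*u_n=u_m\alpha^*.
\end{equation}
By uniqueness these maps make $L$ a $\cT$-algebra. For the same reason, given a $\cT$-algebra $Y$, a sequence of algebra maps $L_n\to Y_n$ commutes with the simplicial operators if and only if the adjoint sequence $X_n\to f_n^*Y_n$ does. Hence $L=f_!X$ and $u=\eta_X$.

If $X=\diag Z$, then $L_n=(f_!Z[n])_n$, and the simplicial operators of $\diag f_!Z$ satisfy \eqref{eq:operators}. This proves the first claim. The same argument for the adjunction $(F,U)$ shows that $F$ commutes with diagonals. The second claim follows, since $K$ is the diagonal of $[k]\mapsto K_k$.
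\end{proof}

\subsection{A criterion for Quillen equivalences}
We come to the main step.

\begin{propo}\label{prop:crit}
In $\ssets$, the adjunction $(f_!,f^*)$ is a Quillen equivalence if and only if {\rm(F)} and {\rm(R)} hold.
\end{propo}
\begin{proof}
Call an $\cS$-algebra $X$ \emph{good} if $\eta_X$ is a weak equivalence. Free algebras are cofibrant, so by (e) it suffices to show that (F) makes every cofibrant algebra good.

By (a), good algebras are closed under retracts and under filtered colimits, as $f^*f_!$ preserves the latter. By Lemma~\ref{lem:diag} and (b), the diagonal of a simplicial object consisting of good algebras is good. Thus (F) implies that $FK$ is good for every coloured set $K$, by filtered colimits, and then for every $K$ in $\ssets^C$, by diagonals.

Let $X$ be cofibrant and let $B[k]=(FU)^{k+1}X$ be its bar resolution, augmented over $X$ by the counit of $(F,U)$. Each $B[k]$ is free, so $\diag B$ is good. The unit of $(F,U)$ provides an extra degeneracy for $UB\to UX$. By (c), for each colour $c$ and each $n$, the simplicial set $[k]\mapsto B[k](c)_n$ maps by a weak equivalence to the set $X(c)_n$. By (b), the map of algebras $\diag B\to X$ is a weak equivalence.

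Factor this map as a trivial cofibration $j$ followed by a fibration $q$, which is then also trivial:
\[
\xymatrix@C=1.5cm{
\diag B\ar[r]^-{j}\ar[d]_-{\eta_{\diag B}} & Y\ar[r]^-{q}\ar[d]^-{\eta_Y} & X\\
f^*f_!\diag B\ar[r]_-{f^*f_!j} & f^*f_!Y.
}
\]
Since $f_!$ preserves trivial cofibrations and $f^*$ preserves weak equivalences, $f^*f_!j$ is a weak equivalence. So are $j$ and $\eta_{\diag B}$, and therefore $Y$ is good. Since $X$ is cofibrant, $q$ has a section. Thus $X$ is a retract of $Y$, and $X$ is good.
\end{proof}

\subsection{Reflection of weak equivalences}\label{sec:reflect}
Two observations relate (R) to retracts. In the first, $d$ and $e$ are objects if $\cT$ is a theory and colours if $\cT$ is an operad. In the latter case $\cT(d,e)$ means $\cT(d;e)$.

\begin{lemma}\label{lem:retract}
Let $i\in\cT(d,e)$ and $r\in\cT(e,d)$ be vertices such that $ri$ lies in the path component of $\id_d$. If a map of $\cT$-algebras $g\colon X\to Y$ is a weak equivalence at $e$, then it is a weak equivalence at $d$.
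\end{lemma}
\begin{proof}
An edge of $\cT(d,d)$ acts on $X(d)$ and on $Y(d)$ by simplicial homotopies, so $ri$ acts on both as the identity in the homotopy category of simplicial sets. In that category $g_d$ is therefore a retract of the isomorphism $g_e$, and hence an isomorphism.
\end{proof}

The second is a variant of the way Dwyer and Kan find retracts in the proof of \cite[Theorem 2.1]{DK87}, by lifting the component of an identity. We use a subalgebra where they use a homotopy left Kan extension.

\begin{lemma}\label{lem:generator}
Assume {\rm(R)}, and let $A$ be the free $\cT$-algebra on one generator $x$ of colour $d$. Then there are colours $c_1,\dots,c_k$ of $\cS$, with $k\geq0$, and vertices $y_i\in A(fc_i)$ and $p\in\cT(fc_1,\dots,fc_k;d)$, such that $p(y_1,\dots,y_k)$ lies in the path component of $x$.
\end{lemma}
\begin{proof}
For each colour $e$ of $\cT$, let $A'(e)_n\subseteq A(e)_n$ consist of all the simplices $p(y_1,\dots,y_k)$ with $k\geq0$, $c_i\in C$, $y_i\in A(fc_i)_n$ and $p\in\cT(fc_1,\dots,fc_k;e)_n$. These subsets are closed under the simplicial operators and, by composition of operations, under the action of $\cT$. So $A'$ is a subalgebra. Taking $p$ to be an identity shows that $f^*A'=f^*A$. By (R) the inclusion $A'\to A$ is a weak equivalence, so $A'(d)$ has a vertex in the component of $x$.
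\end{proof}

\section{Morita equivalences of algebraic theories}\label{sec:at}

Let $f\colon\cS\to\cT$ be a morphism of algebraic theories. We write $\pi_0\cT$ for the category obtained by replacing each mapping space of $\cT$ by its set of components.

\begin{defi}\label{def:at}
The morphism $f$ is
\begin{itemize}
\item[(i)] \emph{homotopically fully faithful} if all the maps $\cS(\str{c},\str{c}')\to\cT(f\str{c},f\str{c}')$ are weak equivalences;
\item[(ii)] \emph{homotopically essentially surjective up to retracts} if each object of $\pi_0\cT$ is a retract of some $f\str{c}$;
\item[(iii)] a \emph{Morita weak equivalence} (in $\sets$, a \emph{Morita equivalence}) if both conditions hold.
\end{itemize}
\end{defi}

\begin{lemma}\label{lem:atF}
Condition {\rm(F)} holds if and only if $f$ is homotopically fully faithful.
\end{lemma}
\begin{proof}
By the Yoneda lemma, maps from the algebra $\cS(\str{c},-)$ to an algebra $X$ correspond to vertices of $X(\str{c})\cong\prod_iX(c_i)$. Hence $\cS(\str{c},-)$ is the free algebra on $k$ generators of sorts $c_1,\dots,c_k$. By the Yoneda lemma again, $f_!\cS(\str{c},-)=\cT(f\str{c},-)$, and the unit evaluated at $\str{c}'$ is the map $\cS(\str{c},\str{c}')\to\cT(f\str{c},f\str{c}')$ given by $f$. By (a), a map of algebras is a weak equivalence at all sorts if and only if it is one at all objects $\str{c}'$.
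\end{proof}

\begin{lemma}\label{lem:atR}
Condition {\rm(R)} holds if and only if $f$ is homotopically essentially surjective up to retracts.
\end{lemma}
\begin{proof}
The ``if'' part follows from Lemma~\ref{lem:retract}. Assume (R), let $d$ be a sort of $\cT$, and apply Lemma~\ref{lem:generator} to $A=\cT(d,-)$ and $x=\id_d$. The composite
\[
d\xrightarrow{(y_1,\dots,y_k)}(fc_1,\dots,fc_k)\xrightarrow{\ p\ }d
\]
is the identity in $\pi_0\cT$, and its middle object is isomorphic to $f\str{c}$. Thus every sort is a retract of an object in the image of $f$. The same follows for finite products of sorts, because $f$ and $\cT\to\pi_0\cT$ preserve finite products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:at}, and of Theorem~\ref{thm:sets} for theories]
By Lemmas~\ref{lem:atF} and~\ref{lem:atR}, $f$ is a Morita (weak) equivalence if and only if (F) and (R) hold. Apply Proposition~\ref{prop:critsets} in $\sets$ and Proposition~\ref{prop:crit} in $\ssets$.
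\end{proof}

\section{Morita equivalences of operads}\label{sec:op}

Let $f\colon\cO\to\cP$ be a morphism of coloured operads. We write $\pi_0\cP$ for the category whose objects are the colours of $\cP$ and whose sets of morphisms are the $\pi_0\cP(d;e)$. For any sequence $\str{x}$ of length $k$, let $\Sigma_{\str{x}}\subseteq\Sigma_k$ be its stabilizer. A simplicial operad $\cO$ is \emph{$\Sigma$-cofibrant} if each $\cO(\str{c};d)$ is a projectively cofibrant $\Sigma_{\str{c}}$-simplicial set. By (d), this means that $\Sigma_{\str{c}}$ acts freely on it.

\begin{defi}\label{def:op}
The morphism $f$ is
\begin{itemize}
\item[(i)] \emph{homotopically fully faithful} if all the maps $\cO(\str{c};d)\to\cP(f\str{c};fd)$ are weak equivalences;
\item[(ii)] \emph{homotopically essentially surjective up to retracts} if each object of $\pi_0\cP$ is a retract of $fc$ for some colour $c$ of $\cO$;
\item[(iii)] a \emph{Morita weak equivalence} (in $\sets$, a \emph{Morita equivalence}) if both conditions hold.
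\end{itemize}
\end{defi}

The orbit decomposition and the count of arities in the next two proofs are those of \cite[\S 4]{CG18}, carried out here directly in free algebras.

\begin{lemma}\label{lem:opF}
If {\rm(F)} holds, then $f$ is homotopically fully faithful. The converse is true in $\sets$, and also in $\ssets$ when $\cO$ and $\cP$ are $\Sigma$-cofibrant.
\end{lemma}
\begin{proof}
Let $K$ be a finite coloured set. For $\str{x}\in K^k$, let $c(\str{x})$ be the sequence of colours of its entries. The usual formula for a free algebra over an operad reads
\begin{equation}\label{eq:free}
(F_{\cO}K)(d)=\coprod_{k\geq0}\Bigl(\,\coprod_{\str{x}\in K^k}\cO(c(\str{x});d)\Bigr)\Big/\Sigma_k
\;\cong\;\coprod_{[\str{x}]}\cO(c(\str{x});d)/\Sigma_{\str{x}},
\end{equation}
where the last coproduct has one summand for each $k\geq 0$ and each $\Sigma_k$-orbit in $K^k$. By adjunction, $f_!F_{\cO}K$ is the free $\cP$-algebra on the same set $K$, recoloured by $f$, and the unit fixes the generators. The orbits and their stabilizers do not depend on the colouring. Hence the unit at $d$ is the coproduct over $[\str{x}]$ of the maps
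\begin{equation}\label{eq:orbits}
\cO(c(\str{x});d)/\Sigma_{\str{x}}\longrightarrow\cP(fc(\str{x});fd)/\Sigma_{\str{x}}
\end{equation}
induced by $f$. By (a), condition (F) says that all of these are weak equivalences.

Every sequence of colours is of the form $c(\str{x})$ for some $K$ and some $\str{x}$ with distinct entries, and then $\Sigma_{\str{x}}$ is trivial. This proves the first claim. The converse in $\sets$ holds because an equivariant bijection induces a bijection on orbits. In $\ssets$, we have $\Sigma_{\str{x}}\subseteq\Sigma_{c(\str{x})}\subseteq\Sigma_{fc(\str{x})}$, so $\Sigma$-cofibrancy makes both actions in \eqref{eq:orbits} free, and (d) applies.
\end{proof}

\begin{lemma}\label{lem:opR}
Condition {\rm(R)} holds if and only if $f$ is homotopically essentially surjective up to retracts.
\end{lemma}
\begin{proof}
The ``if'' part follows from Lemma~\ref{lem:retract}. Assume (R), and let $A$ be the free $\cP$-algebra on one generator $x$ of colour $d$. By \eqref{eq:free},
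\[
A(e)=\coprod_{m\geq0}\cP(\underbrace{d,\dots,d}_{m};e)/\Sigma_m.
\]
Say that the simplices of the $m$th summand have \emph{weight} $m$. The generator $x=\id_d$ has weight $1$, and the weight of $p(y_1,\dots,y_k)$ is the sum of the weights of the $y_i$.

Choose $p$ and $y_1,\dots,y_k$ as in Lemma~\ref{lem:generator}. Weight is constant on path components, so one of these vertices, say $y_j$, has weight $1$ and the others have weight~$0$. That is, $y_j\in\cP(d;fc_j)$, and the other $y_i$ are nullary operations. Form the operadic composite
\[
r=p\circ(y_1,\dots,y_{j-1},\id_{fc_j},y_{j+1},\dots,y_k)\in\cP(fc_j;d).
\]
Then $ry_j=p(y_1,\dots,y_k)$ lies in the component of $\id_d$ in the summand $\cP(d;d)$ of $A(d)$. So $d$ is a retract of $fc_j$ in $\pi_0\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:op}, and of Theorem~\ref{thm:sets} for operads]
By Lemmas~\ref{lem:opF} and~\ref{lem:opR}, under the hypotheses of either theorem, $f$ is a Morita (weak) equivalence if and only if (F) and (R) hold. Apply Proposition~\ref{prop:critsets} in $\sets$ and Proposition~\ref{prop:crit} in $\ssets$.
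\end{proof}

\begin{rem}
We used $\Sigma$-cofibrancy only in the last sentence of the proof of Lemma~\ref{lem:opF}. Thus a morphism of arbitrary simplicial coloured operads induces a Quillen equivalence if and only if it is homotopically essentially surjective up to retracts and all the maps \eqref{eq:orbits} are weak equivalences. This is an explicit form of the criterion noted in the final remark of \cite{CG18}. The quotients cannot be omitted in general: for the weak equivalence from the Barratt--Eccles operad to the commutative operad and $\str{x}=(x,x)$, the map \eqref{eq:orbits} is $B\Sigma_2\to\ast$.
\end{rem}

\end{document}
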